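\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\mathcal H}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}

\title[Hardness of approximating the halfspace median]{Halfspace depth in high dimension: Optimal hardness of approximation for the depth and its median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every dataset in $\R^d$ has a point of halfspace depth at least $1/(d+1)$. Points of nearly that depth can be found in polynomial time, and the depth of a given point can be approximated within the factor $d+1$. We prove that polynomial time allows essentially nothing more. For every $\eps>0$ it is NP-hard to distinguish datasets in which the origin has depth at least $d^{-\eps}$ from datasets in which every point has depth at most $d^{-1+\eps}$. Unless $\cP=\NP$, no polynomial-time algorithm finds a point of depth above $d^{-1+\eps}$, even when a point of depth $d^{-\eps}$ is known to exist. Both results hold for data in general position. They determine the exponent of the best approximation ratio for the depth of a point, for the maximal depth, and for the halfspace median. The proofs are elementary and do not use the PCP theorem. Consequences for central regions and for linear classification are given.
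\end{abstract}

\maketitle

\section{Introduction: Approximation of the halfspace median}

The halfspace median is a classical robust and affine equivariant estimator of multivariate location. Its use beyond a few dimensions is limited by the cost of computing it. Since a point that is almost as deep as the median would serve most statistical purposes, it is natural to ask how deep a point one can find efficiently.

Let $\half$ be the set of closed halfspaces in $\R^d$, and let $\mu$ be a probability measure. Following Tukey \cite{Tukey} and Donoho and Gasko \cite{DG}, the \emph{halfspace depth} of $z\in\R^d$ and the \emph{maximal depth} are
\[
D(z;\mu)=\inf\{\mu(H)\colon z\in H\in\half\},\qquad \alpha^*(\mu)=\max_{z\in\R^d}D(z;\mu).
\]
A point that attains $\alpha^*(\mu)$ is a \emph{halfspace median}, and the sets $D_\alpha(\mu)=\{z\colon D(z;\mu)\ge\alpha\}$ are the \emph{central regions}.

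If halfspaces of mass at most $\alpha$ cover $\R^d$, then $\alpha^*(\mu)\le\alpha$. The ray basis theorem \cite{DG,RR} says that, for regular measures, such a covering exists with $\alpha=\alpha^*(\mu)$. Laketa and Nagy \cite{LN} extended it to all finite measures, with the masses taken over open halfspaces, and applied it to the search for medians and to the computation of central regions. The maximal depth thus always comes with a geometric certificate. The known exact algorithms for finding it, such as \cite{Chan,LMM}, take time exponential in $d$.

Exact computation of the depth has been known to be NP-hard since the work of Johnson and Preparata \cite{JP}. Approximation is much less well understood. The algorithms recalled in Section~\ref{section:main} lose a factor of about $d$. The hardness results of Arora et al.\ \cite{ABSS} and of Amaldi and Kann \cite{AK} exclude constant factors if $\cP\ne\NP$, and factors up to $2^{(\log d)^{1-\eps}}$ if $\NP$ has no quasi-polynomial algorithms. The results of \cite{FGKP,GR} on learning halfspaces separate a small error rate from a rate close to $1/2$, but the ratio of the two rates is again $d^{o(1)}$. We know of no earlier result that excludes, under $\cP\neq\NP$, a factor $d^{c}$ with $c>0$ for the depth or for the median.

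We close this gap up to a factor $d^{\eps}$. In Section~\ref{section:main} we state that it is NP-hard to decide which of
\[
D(0;\mu)\ge d^{-\eps}\qquad\text{and}\qquad \alpha^*(\mu)\le d^{-1+\eps}
\]
holds, and that it is equally hard to find a point deeper than $d^{-1+\eps}$ in the presence of a point of depth $d^{-\eps}$. The construction is described in Section~\ref{section:construction}. It produces datasets for which a ray-basis type covering by $2d+1$ light halfspaces exists if and only if a given Boolean formula is satisfiable. Of these halfspaces, $2d$ are explicit, and the last one encodes a satisfying assignment. Applications follow in Section~\ref{section:applications}. All proofs are collected in the Appendix.

Several ingredients come from complexity and coding theory. Umans \cite{Umans}, see also \cite{TUZ}, used dispersers to obtain polynomial inapproximability for problems given by circuits with negations. Marx \cite{Marx} removed negations by means of hash functions, in the parameterized setting. Lemma~\ref{lemma:list} is a variant of the list recovery argument for folded Reed--Solomon codes \cite{GRu,GUV}, and hashing modulo primes is due to Karp and Rabin \cite{KR}. Amplification of a gap by composing an instance with itself is standard \cite{ABSS,ABMP}. The idea of seeking a reduction through polynomial encodings instead of PCPs was prompted by an announcement by OpenAI in 2026 of polynomial-factor hardness for the closest vector problem; we use no result from that work. The main new step is Lemma~\ref{lemma:circuit}, in which list recovery is carried out by a circuit without negations, and can therefore be expressed by linear inequalities.

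\subsection{Preliminaries and notation}

We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the usual norms, and $\F_p$ for the field with $p$ elements.

\smallskip\noindent\textbf{Datasets.} A \emph{dataset} is a finite list of points of $\mathbb Q^d$, with repetitions allowed. It is encoded in binary, and $d$ is part of the input. We identify a dataset with its empirical probability measure $\mu$. It is in \emph{general position} if no $d+1$ of its entries lie in one hyperplane. To approximate a quantity $q\ge0$ \emph{within the factor} $g$ means to return a number in $[q/g,q]$.

\smallskip\noindent\textbf{Linear inequalities.} A data point $X$ can be read as the strict inequality $\ip{X}{x}<0$ in the unknown $x\in\R^d$. Then
\begin{equation}\label{eq:violated}
D(0;\mu)=\min_{x\ne0}\mu\left(\{X\colon \ip{X}{x}\ge0\}\right)
\end{equation}
is the least total mass of violated inequalities.

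\smallskip\noindent\textbf{Formulas and circuits.} A \emph{formula} is a Boolean formula in conjunctive normal form with at least one clause. It has \emph{size at most $\ell$} if it has at most $\ell$ variables and at most $\ell$ clauses. A \emph{monotone circuit} with input set $W$ has one input for each $w\in W$, AND and OR gates with two predecessors each, and one output gate. It \emph{accepts} $A\subseteq W$ if the output is true when exactly the inputs in $A$ are true. Supersets of accepted sets are accepted.

\section{The inapproximability theorems}\label{section:main}

We first recall what can be achieved.

\begin{theorem}[\cite{Rado,AK,DP}]\label{theorem:known}
Let $\mu$ be a dataset in $\R^d$.
\begin{enumerate}[label=(\roman*)]
\item We have $\alpha^*(\mu)\ge1/(d+1)$. Hence the constant $1/(d+1)$ approximates $\alpha^*(\mu)$ within the factor $d+1$.
\item The depth $D(z;\mu)$ can be approximated within the factor $d+1$ in polynomial time.
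\item A randomized polynomial-time algorithm finds, with high probability, a point of depth $\Omega\left(1/(d\log d\log\log d)\right)$.
\end{enumerate}
\end{theorem}

Part (i) is the centerpoint theorem of Rado. For part (ii), use linear programming to remove sets of at most $d+1$ data points whose convex hull contains $z$, for as long as possible. If $k$ sets are removed from $n$ points, then $k/n\le D(z;\mu)\le(d+1)k/n$. Part (iii) is due to Dutta and Pisula. It follows the depth $\Omega(d^{-2})$ of Clarkson et al.\ \cite{CEMST} and the algorithm of Cherapanamjeri \cite{Cher}, which finds a point close to one of depth $\Omega(1/d)$.

Our first theorem shows that the exponent of $d$ in parts (i) and (ii) cannot be lowered by any efficient method.

\begin{theorem}[\textbf{Inapproximability of the depth}]\label{theorem:gap}
For every $\eps\in(0,1/2)$ there is a deterministic polynomial-time algorithm that maps a formula $\varphi$ to a dimension $d$ and a dataset $\mu$ in $\R^d$ such that
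\begin{enumerate}[label=(\roman*)]
\item if $\varphi$ is unsatisfiable, then $D(0;\mu)\ge d^{-\eps}$;
\item if $\varphi$ is satisfiable, then $\R^d$ is covered by $2d+1$ closed halfspaces of mass at most $d^{-1+\eps}$ each, and so $\alpha^*(\mu)\le d^{-1+\eps}$.
\end{enumerate}
The dataset can be taken in general position. Alternatively, it can be taken in $\{-2,\dots,2\}^d$, with at most three non-zero coordinates in each data point.

In particular, unless $\cP=\NP$, neither the depth of a given point nor the maximal depth can be approximated within the factor $d^{1-\eps}$ in polynomial time.
\end{theorem}

Theorem~\ref{theorem:gap} does not by itself rule out an algorithm that returns a deep point without evaluating its depth. On the datasets above, such an algorithm could always return the origin. The next theorem excludes this possibility, and shows that the exponent in part (iii) of Theorem~\ref{theorem:known} is also optimal.

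\begin{theorem}[\textbf{Inapproximability of the median}]\label{theorem:median}
Let $\eps\in(0,1/2)$. Suppose that a polynomial-time algorithm, given any dataset $\mu$ in general position in $\R^d$ with $\alpha^*(\mu)\ge d^{-\eps}$, returns a point $z$ with $D(z;\mu)>d^{-1+\eps}$. Then $\cP=\NP$. If the algorithm is randomized and succeeds with probability at least $2/3$, then $\NP=\RP$.
\end{theorem}

\begin{remark}[Scope of the results]
These are worst-case statements, and they do not restrict algorithms that assume a model for the data. The exponents in the approximation ratios are optimal, but we do not determine the factors of order $d^{o(1)}$. In particular, our proof does not allow $d^{-\eps}$ to be replaced by a positive constant. Whether this can be done is left open.
\end{remark}

\section{Monotone circuits and sparse datasets}\label{section:construction}

We begin by encoding assignments as curves in a finite space. Throughout this section, let
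\begin{equation}\label{eq:parameters}
r\ge3,\quad \ell\ge1,\quad p\ge(2r\ell)^r\text{ a prime},\quad W=\F_p^r,\quad N=|W|=p^r.
\end{equation}
The \emph{curve} of a polynomial $f\in\F_p[Y]$ is
\[
\gamma(f)=\left\{\left(f(y),f(y+1),\dots,f(y+r-1)\right)\colon y\in\F_p\right\}\subseteq W.
\]
A curve has at most $p$ points. Nevertheless, a set with almost $p^{r-1}$ points contains only few curves.

\begin{lemma}\label{lemma:list}
If $A\subseteq W$ and $|A|<N/p$, then fewer than $N$ polynomials $f$ of degree less than $\ell$ satisfy $\gamma(f)\subseteq A$.
\end{lemma}

Given a small set $A$, we would like to list all assignments whose curves lie in $A$, and test each against the formula. This can be done bit by bit, keeping only those partial assignments whose curves lie in $A$. By Lemma~\ref{lemma:list} the list stays short. A monotone circuit cannot store such a list, but it can store the set of residues of its members modulo a prime $M$. Collisions between residues can only cause false acceptance. For some $M$ in a short list of primes there are no collisions, so the conjunction over all these $M$ makes no error.

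\begin{lemma}\label{lemma:circuit}
There is an absolute integer constant $c\ge1$ with the following property. From a formula $\varphi$ of size at most $\ell$ one can construct, in time polynomial in $N$, a monotone circuit $\Gamma$ with input set $W$ and at most $N^c$ gates such that
\begin{enumerate}[label=(\roman*)]
\item if $\varphi$ is satisfiable, then $\Gamma$ accepts a set of at most $p^2$ elements;
\item if $\varphi$ is unsatisfiable, then every set accepted by $\Gamma$ has at least $N/p$ elements.
\end{enumerate}
\end{lemma}

For large $r$, the gap in Lemma~\ref{lemma:circuit} is almost the number of inputs. To pass to the depth, we assign a real variable to each gate and replace the gate by linear inequalities. The dimension then equals the number of gates, which is too large. We therefore place copies of $\Gamma$ along the lines of the grid $W^m$, one direction after another. This raises the gap to the power $m$, while the dimension is only about $N^{m+c}$. The grid has a second advantage: every variable occurs in few inequalities, which makes the origin the only possible deep point.

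\begin{lemma}\label{lemma:sparse}
Fix $\eps\in(0,1/2)$. To each $\ell$ one can assign numbers $a,b>0$ and an interval $I$ with
\begin{equation}\label{eq:levels}
a\le d^{-1+\eps}\quad\text{and}\quad b\ge8d^{-\eps}\qquad\text{for all }d\in I,
\end{equation}
so that the following holds. From a formula $\varphi$ of size at most $\ell$ one can compute, in time polynomial in $\ell$, an integer $\Lambda\ge1$ and a dataset $\mu$ in $\{-2,\dots,2\}^e$, where $e\in I$ and $2e+1\in I$, such that
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{sparse} each data point has at most three non-zero coordinates, and $\mu(\{X\colon X_i\ne0\})\le a$ for every $i$;
\item\label{unsat} if $\varphi$ is unsatisfiable, then $D(0;\mu)\ge b$;
\item\label{sat} if $\varphi$ is satisfiable, then there is $x\in\Z^e$ with $0<\|x\|_1\le\Lambda$ such that $\ip{X}{x}\le-1$ for all data points $X$ outside a set of mass at most $a$.
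\end{enumerate}
\end{lemma}

These datasets are very degenerate. The last lemma removes the degeneracy at the price of a constant factor. It uses the alternating moment curve of Gale \cite{Gale}.

\begin{lemma}\label{lemma:perturbation}
Given a dataset $\mu$ in $\Z^d$ and a rational $\eta>0$, one can compute in polynomial time a dataset $\widetilde\mu$ in general position with the following properties. It arises by replacing each data point $X$ by $4d$ points within $\|\cdot\|_\infty$-distance $\eta$ of $X$, and $\widetilde\mu(H)\ge\mu(H)/4$ for all $H\in\half$.
\end{lemma}

\section{Applications: Central regions and classification}\label{section:applications}

\subsection{Central regions and minimizing halfspaces}

Procedures that locate a median by successive cuts, such as \cite[Algorithm~1]{LN}, ask at each step for a light halfspace through the current point. Neither this step nor a membership test for central regions can be carried out even roughly.

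\begin{corollary}\label{corollary:regions}
Let $\eps\in(0,1/2)$. Unless $\cP=\NP$, none of the following can be done in polynomial time, even for datasets in general position:
\begin{enumerate}[label=(\roman*)]
\item accept all points of $D_{d^{-\eps}}(\mu)$ and reject all points outside $D_{d^{-1+\eps}}(\mu)$;
\item given $z$ with $D(z;\mu)\le d^{-1+\eps}$, find $H\in\half$ with $z\in H$ and $\mu(H)<d^{-\eps}$;
\item given that $\alpha^*(\mu)\le d^{-1+\eps}$, find a finite covering of $\R^d$ by closed halfspaces of mass less than $d^{-\eps}$ each.
\end{enumerate}
\end{corollary}

\subsection{Linear classification}

The \emph{error} of $H\in\half$ on a labelled dataset is the proportion of points that are positive and outside $H$, or negative and inside $H$. The least error can be approximated within a factor $O(d)$ in polynomial time \cite{AK}. That exponent is optimal as well.

\begin{corollary}\label{corollary:classification}
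For every $\eps\in(0,1/2)$ it is NP-hard to distinguish labelled datasets in $\R^d$ on which some halfspace has error at most $d^{-1+\eps}$ from those on which every halfspace has error at least $d^{-\eps}$.
\end{corollary}

\appendix

\section{Proofs of the theoretical results}

Decreasing $\eps$ strengthens all our statements, so we may assume that $\eps$ is rational.

\subsection{Proof of Lemma~\ref{lemma:list}}

Put $h=\lfloor p/(r\ell)\rfloor$. Then $h\ge p/(2r\ell)$, and \eqref{eq:parameters} gives $h^r\ge p^{r-1}>|A|$. The polynomials in $r$ variables over $\F_p$ of degree less than $h$ in each variable form a space of dimension $h^r$. Hence some non-zero $Q$ in this space vanishes on $A$.

Let $f$ have degree less than $\ell$ and $\gamma(f)\subseteq A$. The polynomial
\[
Q\left(f(Y),f(Y+1),\dots,f(Y+r-1)\right)
\]
has degree at most $r(h-1)(\ell-1)<p$ and vanishes on $\F_p$. It is therefore the zero polynomial.

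Let $\theta$ be a root of $Y^p-Y-1$ in an algebraic closure of $\F_p$. Then $\theta^{p^j}=\theta+j$ for all $j\ge0$, so $\theta$ has degree $p$ over $\F_p$. As $\ell\le p$, the value $f(\theta)$ determines $f$. Moreover, $f(\theta+j)=f(\theta)^{p^j}$. Thus $f(\theta)$ is a root of
\[
Q^*(Z)=Q\left(Z,Z^p,\dots,Z^{p^{r-1}}\right).
\]
Since $h\le p$, distinct monomials of $Q$ give distinct powers of $Z$, all with exponents below $p^r$. So $Q^*$ is non-zero and has fewer than $N$ roots.

\subsection{Proof of Lemma~\ref{lemma:circuit}}

Adding unused variables, assume that $\varphi$ has exactly $\ell$ variables. A string $\xi\in\{0,1\}^i$, $0\le i\le\ell$, is an assignment to the first $i$ of them. Put
\[
[\xi]=\sum_{j=1}^i\xi_j2^{j-1}\in\Z,\qquad f_\xi=\sum_{j=1}^i\xi_jY^{j-1}\in\F_p[Y].
\]
Both maps are injective on strings of a fixed length.

A \emph{register} $\rho$ is either an element $y\in\F_p$ or a clause $C$ of $\varphi$. Its \emph{state} at $\xi$ is defined by
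\[
\sigma_y(\xi)=\left(f_\xi(y),\dots,f_\xi(y+r-1)\right)\in W,
\]
and by $\sigma_C(\xi)=1$ if $\xi$ makes some literal of $C$ true, $\sigma_C(\xi)=0$ otherwise. States can be updated one bit at a time. That is, there are easily computable maps $\delta_{\rho,i}$ with
\[
\sigma_\rho(\xi\omega)=\delta_{\rho,i}\left(\sigma_\rho(\xi),\omega\right)\qquad\text{for }\xi\in\{0,1\}^{i-1},\ \omega\in\{0,1\}.
\]

\smallskip\noindent\textbf{The circuit.} Let $\mathcal M$ consist of the first $k=2\ell^2N^2+1$ primes; each is at most $k^2$. Denote the inputs by $z_w$, $w\in W$. For each $M\in\mathcal M$, each residue $v\in\Z/M\Z$, each register $\rho$ and each of its states $s$, let $G_0^M(v,\rho,s)$ be true if and only if $v=0$ and $s$ is the state of $\rho$ at the empty string. For $i=1,\dots,\ell$ define
\begin{align*}
F_i^M(v,\rho,s)&=\bigvee_{(s',\omega)\colon \delta_{\rho,i}(s',\omega)=s}G_{i-1}^M\left(v-\omega2^{i-1},\rho,s'\right),\\
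L_i^M(v)&=\bigwedge_{y\in\F_p}\ \bigvee_{w\in W}\left(F_i^M(v,y,w)\wedge z_w\right),\\
G_i^M(v,\rho,s)&=F_i^M(v,\rho,s)\wedge L_i^M(v).
\end{align*}
The output of $\Gamma$ is
\begin{equation}\label{eq:output}
\bigwedge_{M\in\mathcal M}\ \bigvee_{v\in\Z/M\Z}\ \bigwedge_{C}G_\ell^M(v,C,1).
\end{equation}
Realize the constants true and false as the OR and the AND of all inputs. This gives their correct values whenever $\emptyset\ne A\ne W$. Since $\ell\le p\le N$, every index above ranges over a set whose size is at most a fixed power of $N$. After expansion into gates with two predecessors, the circuit has at most $N^c$ gates for an absolute constant $c$, and it is constructed in time polynomial in $N$.

\smallskip\noindent\textbf{Part (i).} Let $\xi$ satisfy $\varphi$, and let $\xi^i$ be its prefix of length $i$. The set $A=\bigcup_{i=1}^\ell\gamma(f_{\xi^i})$ is non-empty and has at most $\ell p\le p^2<N$ elements. Evaluate $\Gamma$ on $A$, and fix $M$. Suppose that $G_{i-1}^M([\xi^{i-1}],\rho,\sigma_\rho(\xi^{i-1}))$ is true for all $\rho$, as it is for $i=1$. Then $F_i^M([\xi^i],\rho,\sigma_\rho(\xi^i))$ is true for all $\rho$. Because $\sigma_y(\xi^i)\in A$ for all $y$, also $L_i^M([\xi^i])$ is true. Hence $G_i^M([\xi^i],\rho,\sigma_\rho(\xi^i))$ is true for all $\rho$. For $i=\ell$ we have $\sigma_C(\xi)=1$ for all clauses, so \eqref{eq:output} is true.

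\smallskip\noindent\textbf{Part (ii).} Suppose that $\Gamma$ accepts $A$ with $|A|<N/p$. By monotonicity we may take $A$ non-empty. We show that $\varphi$ is satisfiable.

Let $\mathcal L_0$ consist of the empty string, and for $i=1,\dots,\ell$ put
\[
\mathcal C_i=\{\xi\omega\colon\xi\in\mathcal L_{i-1},\ \omega\in\{0,1\}\},\qquad
\mathcal L_i=\{\xi\in\mathcal C_i\colon\gamma(f_\xi)\subseteq A\}.
\]
These sets do not depend on any modulus. By Lemma~\ref{lemma:list}, $|\mathcal L_i|<N$, so $|\mathcal C_i|\le2N$. For distinct $\xi,\xi'\in\mathcal C_i$, the integer $[\xi]-[\xi']$ is non-zero and smaller than $2^\ell$ in absolute value, so it has fewer than $\ell$ prime divisors. There are at most $2\ell N^2$ such pairs over all $i$. Hence some $M\in\mathcal M$ divides none of these differences. Fix this $M$. Then
\begin{equation}\label{eq:injective}
\xi\mapsto[\xi]\bmod M\quad\text{is injective on each }\mathcal C_i.
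\end{equation}
We claim that
\begin{equation}\label{eq:invariant}
G_i^M(v,\rho,s)\text{ is true}\iff\text{some }\xi\in\mathcal L_i\text{ has }[\xi]\equiv v\text{ and }\sigma_\rho(\xi)=s.
\end{equation}
This holds for $i=0$. If it holds for $i-1$, then $F_i^M(v,\rho,s)$ is true exactly when some $\xi\in\mathcal C_i$ has $[\xi]\equiv v$ and $\sigma_\rho(\xi)=s$. By \eqref{eq:injective} at most one $\xi\in\mathcal C_i$ has residue $v$. Therefore $L_i^M(v)$ is true exactly when that string exists and $\sigma_y(\xi)\in A$ for all $y$, that is, when $\xi\in\mathcal L_i$. This proves \eqref{eq:invariant} for $i$.

As \eqref{eq:output} is true, there is a residue $v$ with $G_\ell^M(v,C,1)$ true for all $C$. By \eqref{eq:invariant}, each clause is satisfied by a string of $\mathcal L_\ell$ with residue $v$. By \eqref{eq:injective} all these strings coincide, and so they give a satisfying assignment.

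\subsection{Proof of Lemma~\ref{lemma:sparse}}

Fix integers $r\ge4/\eps$ and $m\ge2(c+2)/\eps$, so that
\begin{equation}\label{eq:exponents}
c+2+2m/r\le\eps m.
\end{equation}
Let $p$ be the least prime with $p\ge\max\{(2r\ell)^r,96m\}$. Then \eqref{eq:parameters} holds, $N\ge96m$, and $N$ is bounded by a polynomial in $\ell$. Put
\[
a=N^{1-m+2m/r},\qquad b=8N^{-c-1-m/r},\qquad I=\left[N^m,N^{m+c+1}\right].
\]
For $d\in I$, inequality \eqref{eq:exponents} gives $ad\le N^{\eps m}\le d^\eps$ and $b/8\ge N^{-\eps m}\ge d^{-\eps}$. This is \eqref{eq:levels}.

\smallskip\noindent\textbf{The dataset.} Let $\Gamma$ be the circuit of Lemma~\ref{lemma:circuit}, with $S\le N^c$ gates. A \emph{line in direction $j$} is a set of $N$ points of $W^m$ that agree in all coordinates except the $j$-th. We identify it with $W$ through that coordinate. There are $N^{m-1}$ lines in each of the $m$ directions.

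The unknown vector $x$ has coordinates $x^j_v$ for $0\le j\le m$ and $v\in W^m$, and coordinates $y^\lambda_g$ for each line $\lambda$ and each gate $g$. Their number is
\[
e=(m+1)N^m+mN^{m-1}S.
\]
Thus $e\ge N^m$ and $2e+1\le(4m+3)N^{m+c}\le N^{m+c+1}$.

Let $\lambda$ be a line in direction $j$. For an input $w\in W$ of $\Gamma$, write $y^\lambda_w$ for the coordinate $x^j_v$, where $v\in\lambda$ has $v_j=w$. The \emph{block} of $\lambda$ consists of the following inequalities, in which $g',g''$ are the predecessors of $g$:
\begin{equation}\label{eq:block}
\begin{aligned}
&y^\lambda_g<y^\lambda_{g'}\ \text{ and }\ y^\lambda_g<y^\lambda_{g''}&&\text{for each AND gate }g,\\
&2y^\lambda_g<y^\lambda_{g'}+y^\lambda_{g''}&&\text{for each OR gate }g,\\
&x^{j-1}_v<y^\lambda_{\mathrm{out}}&&\text{for each }v\in\lambda.
\end{aligned}
\end{equation}
Here $\mathrm{out}$ is the output gate. All blocks have the same number $E$ of inequalities, and $E\le2S+N\le3N^c$. In addition we take the $N^{2m}$ \emph{comparisons}
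\begin{equation}\label{eq:comparison}
x^m_v<x^0_u\qquad\text{for all }u,v\in W^m.
\end{equation}
Write each inequality as $\ip{X}{x}<0$ and take $X$ as a data point. Repeat each block inequality $N^{2m}$ times and each comparison $mN^{m-1}E$ times. The resulting dataset $\mu$ has polynomial size. It spreads mass $1/2$ evenly over the inequalities \eqref{eq:block}, and mass $1/2$ evenly over \eqref{eq:comparison}.

\smallskip\noindent\textbf{Part~\ref{sparse}.} Each inequality involves at most three coordinates, with coefficients in $\{-2,\dots,2\}$. A coordinate occurs in at most two of the $mN^{m-1}$ blocks, and in at most a fraction $N^{-m}$ of the comparisons. The inequalities that involve it thus have mass at most
\[
\frac1{mN^{m-1}}+\frac1{2N^m}\le N^{1-m}\le a.
\]

\smallskip\noindent\textbf{Part~\ref{unsat}.} Take any $x\in\R^e$. Choose $\tau\in\R$ such that at least half of the numbers $x^0_u$ are at least $\tau$, and at least half are at most $\tau$. Put
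\[
O_j=\{v\in W^m\colon x^j_v\ge\tau\},\qquad \pi_j=|O_j|/N^m.
\]
Then $\pi_0\ge1/2$. Call a line \emph{faulty} if $x$ violates an inequality of its block, and let $\beta_j$ be the fraction of faulty lines among those in direction $j$.

Let $\lambda$ be a line in direction $j$ that is not faulty and meets $O_{j-1}$. If $y^\lambda_g\ge\tau$, then by \eqref{eq:block} both predecessors of an AND gate $g$, and at least one predecessor of an OR gate $g$, have values at least $\tau$. By induction along the circuit, every gate with $y^\lambda_g\ge\tau$ is true on the input set $\lambda\cap O_j$. The last row of \eqref{eq:block} gives $y^\lambda_{\mathrm{out}}>\tau$, so $\Gamma$ accepts $\lambda\cap O_j$. As $\varphi$ is unsatisfiable, $|\lambda\cap O_j|\ge N/p$.

At least a fraction $\pi_{j-1}$ of the lines in direction $j$ meet $O_{j-1}$. Consequently $\pi_j\ge(\pi_{j-1}-\beta_j)/p$, and iteration yields
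\[
\pi_m+\sum_{j=1}^m\beta_j\ge\frac1{2p^m}.
\]
Every comparison with $v\in O_m$ and $x^0_u\le\tau$ is violated, and every faulty line has a violated inequality. The violated mass is therefore at least
\[
\frac{\pi_m}4+\frac1{2mE}\sum_{j=1}^m\beta_j\ \ge\ \frac1{4mEp^m}\ \ge\ \frac1{12mN^{c+m/r}}\ \ge\ b,
\]
where the last step uses $N\ge96m$. By \eqref{eq:violated}, $D(0;\mu)\ge b$.

\smallskip\noindent\textbf{Part~\ref{sat}.} Let $\Gamma$ accept $A$ with $|A|\le p^2$. Put $B=2\cdot4^S$ and
\[
x^j_v=\begin{cases}B^j&\text{if }v_1,\dots,v_j\in A,\\ B^{j-m-1}&\text{otherwise.}\end{cases}
\]
In particular $x^0_v=1$ for all $v$. Define the gate coordinates recursively by
\[
y^\lambda_g=\tfrac14\min\{y^\lambda_{g'},y^\lambda_{g''}\}\ \text{ for AND gates},\qquad
y^\lambda_g=\tfrac14\max\{y^\lambda_{g'},y^\lambda_{g''}\}\ \text{ for OR gates}.
\]
All values are positive, so the first two rows of \eqref{eq:block} hold. By induction along the circuit, if $\Gamma$ accepts a set of inputs whose values are all at least $t>0$, then $y^\lambda_{\mathrm{out}}\ge4^{-S}t=2t/B$.

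Let $\lambda$ be a line in direction $j$; its points share the coordinates $v_1,\dots,v_{j-1}$. If these all lie in $A$, then the inputs in $A$ have the value $B^j$, and
\[
y^\lambda_{\mathrm{out}}\ge2B^{j-1}>x^{j-1}_v\qquad\text{for }v\in\lambda.
\]
Otherwise all inputs have the value $B^{j-m-1}$. Since $\Gamma$ accepts $W$,
\[
y^\lambda_{\mathrm{out}}\ge2B^{j-m-2}>x^{j-1}_v\qquad\text{for }v\in\lambda.
\]
Thus all block inequalities hold. A comparison holds unless $v\in A^m$, because otherwise $x^m_v=1/B<1$. The violated mass is at most $(p^2/N)^m\le a$.

Finally, every coordinate of $x$ is a power of two between $B^{-m-1}$ and $B^m$. So $B^{m+1}x$ is a non-zero integer vector with $\|B^{m+1}x\|_1\le\Lambda$, where $\Lambda=eB^{2m+1}$. It satisfies the same strict inequalities, and by integrality each of them holds with margin at least $1$. The number $\Lambda$ does not depend on $A$ and has polynomially many bits.

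\subsection{Proof of Lemma~\ref{lemma:perturbation}}

List each data point $4d$ times in succession, obtaining $X_1,\dots,X_n$. Put
\[
V=d!\,n^{d^2},\qquad B=(d+1)V,\qquad Z_t=(-B)^{-t}\left(t,t^2,\dots,t^d\right)\quad\text{for }t=1,\dots,n.
\]
Then $\|Z_t\|_\infty\le1$. Choose an integer $Q>\max\{B^{n+1},1/\eta\}$ with polynomially many bits, and let $\widetilde\mu$ consist of the points $X_t+Z_t/Q$.

Let $H=\{z\colon\ip{z}{x}\ge\theta\}$ with $x\ne0$. We have $\ip{Z_t}{x}=(-B)^{-t}\,t\,q(t)$ for a non-zero polynomial $q$ of degree at most $d-1$. If this expression is negative at both $t$ and $t+1$, then $q$ has a root in $(t,t+1)$. Split the $4d$ indices that belong to one data point into $2d$ consecutive pairs. At most $d-1$ pairs contain such a root, so more than $d$ of these indices have $\ip{Z_t}{x}\ge0$. If the data point lies in $H$, so do the corresponding perturbed points. Hence $\widetilde\mu(H)\ge\mu(H)/4$.

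For general position, fix a set $T$ of $d+1$ indices. Consider the determinant with rows $(-B)^t(1,X_t+sZ_t)$, $t\in T$. It is a polynomial in $s$ with integer coefficients and degree at most $d$. The coefficient of $s^d$ is
\[
\kappa=\det\left((-B)^t,t,t^2,\dots,t^d\right)_{t\in T}.
\]
Expand $\kappa$ along the first column. By the Vandermonde formula the cofactors are non-zero integers, and their absolute values are at most $V$. As $B>dV$, the term with the largest $t$ outweighs all the others together. Thus $0<|\kappa|\le B^{n+1}<Q$. If $s=1/Q$ were a root, then $Q$ would divide the leading coefficient $\kappa$, which is impossible. So the points indexed by $T$ are affinely independent.

\subsection{Proof of Theorem~\ref{theorem:gap}}

Take $\mu$ and $\Lambda$ from Lemma~\ref{lemma:sparse}, and put $d=e$ and $\eta=1/(8\Lambda)$. Let $\nu$ be either $\mu$ or its perturbation $\widetilde\mu$ from Lemma~\ref{lemma:perturbation}. In both cases each point of $\nu$ lies within $\|\cdot\|_\infty$-distance $\eta$ of a \emph{parent} point, and the parents are distributed according to $\mu$. We show that $\nu$ has the required properties.

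If $\varphi$ is unsatisfiable, then $D(0;\nu)\ge b/4\ge d^{-\eps}$.

If $\varphi$ is satisfiable, take $x$ from part~\ref{sat} of Lemma~\ref{lemma:sparse}, and consider the $2d+1$ halfspaces
\[
\{z\colon z_i\ge2\eta\},\quad\{z\colon z_i\le-2\eta\}\quad(i=1,\dots,d),\qquad\{z\colon\ip{z}{x}\ge-1/4\}.
\]
They cover $\R^d$, since $\|z\|_\infty<2\eta$ implies $|\ip{z}{x}|\le1/4$. A point of $\nu$ in one of the first $2d$ halfspaces has a parent $X$ with $X_i\ne0$. A point of $\nu$ in the last one has a parent with $\ip{X}{x}\ge-3/8>-1$. By Lemma~\ref{lemma:sparse}, each halfspace has mass at most $a\le d^{-1+\eps}$.

For the final assertion, apply the reduction with $\eps/3$ in place of $\eps$. Both $D(0;\nu)$ and $\alpha^*(\nu)$ are then at least $d^{-\eps/3}$ in one case and at most $d^{-1+\eps/3}$ in the other. The ratio of these bounds exceeds $d^{1-\eps}$.

\subsection{Proof of Theorem~\ref{theorem:median}}

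We first use the algorithm to select, from two formulas $\varphi_+$ and $\varphi_-$, one that is satisfiable whenever at least one of them is.

Apply Lemma~\ref{lemma:sparse} to both formulas with the same $\ell$. We obtain datasets $\mu_\pm$ in $\R^{e_\pm}$, and we let $\Lambda$ be the larger of the two bounds. The dimension $d=e_++e_-+1$ lies between $2e_++1$ and $2e_-+1$, so $d\in I$. Write points of $\R^d$ as $(z_+,z_-,t)$. Let $\mu$ give mass $1/2$ to the points $(X,0,1)$ with $X$ distributed as $\mu_+$, and mass $1/2$ to the points $(0,X,-1)$ with $X$ distributed as $\mu_-$. After suitable repetitions, $\mu$ is a dataset of polynomial size. Let $\widetilde\mu$ be its perturbation from Lemma~\ref{lemma:perturbation} with $\eta=1/(8\Lambda)$.

Suppose that $\varphi_+$ is satisfiable and $\varphi_-$ is not. A closed halfspace that contains $(0,0,-1)$ meets the subspace $\{(0,z_-,-1)\}$ either in the whole subspace or in a closed halfspace of it containing that point. Its $\mu$-mass is thus at least $b/2$, and so
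\[
\alpha^*(\widetilde\mu)\ge b/8\ge d^{-\eps}.
\]
The algorithm therefore returns a point of depth greater than $d^{-1+\eps}\ge a$.

We claim that its last coordinate is negative. Consider any point $(z_+,z_-,t)$ with $t\ge0$. If $\|(z_+,z_-)\|_\infty\ge2\eta$, it lies in a coordinate halfspace of mass at most $a$, as in the previous proof. Otherwise it lies in
\[
H=\left\{(z_+,z_-,t)\colon\ip{z_+}{x}+t/2\ge-1/4\right\},
\]
where $x$ is the vector provided by part~\ref{sat} of Lemma~\ref{lemma:sparse} for $\varphi_+$. The linear function that defines $H$ is at most $-1/2$ at all points $(0,X,-1)$, and at all points $(X,0,1)$ with $\ip{X}{x}\le-1$. The perturbation changes it by at most $\eta(\Lambda+1/2)<1/4$. Hence $\widetilde\mu(H)\le a$. In either case the point has depth at most $a$, which proves the claim.

By symmetry, if $\varphi_-$ is satisfiable and $\varphi_+$ is not, the returned point has a positive last coordinate. So we select $\varphi_+$ if the algorithm returns a point with negative last coordinate within its time bound, and $\varphi_-$ in all other cases. If exactly one formula is satisfiable, it is the one selected. If both are, either choice is correct.

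We finish with the self-reduction argument of Selman \cite{Selman}. Given a formula, fix its variables one at a time. At each step let $\varphi_+$ and $\varphi_-$ be the current formula together with the unit clause that sets the next variable to true and to false, respectively, and keep the selected one. If the original formula is satisfiable, so is every formula kept, and the final assignment satisfies it. Checking that assignment decides satisfiability in polynomial time.

For a randomized algorithm, repeat each selection polynomially many times and take the majority. If the formula is satisfiable, then with probability at least $1/2$ every selection is correct. An unsatisfiable formula never passes the final check. Hence $\NP=\RP$.

\subsection{Proof of Corollary~\ref{corollary:regions}}

Apply Theorem~\ref{theorem:gap} with a rational $\eps'<\eps$. A test as in (i), applied to the origin, accepts if $\varphi$ is unsatisfiable and rejects if it is satisfiable. If $\varphi$ is satisfiable, an algorithm for (ii) with $z=0$, or for (iii), produces a closed halfspace that contains the origin and has mass less than $d^{-\eps'}$. If $\varphi$ is unsatisfiable, no such halfspace exists. This property of the output can be checked in polynomial time, so each of the three algorithms would decide satisfiability.

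\subsection{Proof of Corollary~\ref{corollary:classification}}

Take the dataset $\mu$ from Lemma~\ref{lemma:sparse}, with $d=e$. Label its points as negative, and add equally many positive copies of the origin. A halfspace that misses the origin has error at least $1/2$, and a halfspace $H$ that contains the origin has error $\mu(H)/2$. The least error is therefore $D(0;\mu)/2$. It is at most $a\le d^{-1+\eps}$ if $\varphi$ is satisfiable, and at least $b/2\ge d^{-\eps}$ otherwise.

\end{document}
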